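# Oscillatory instability of spatial solitons supported by mutual focusing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-beam solitons bound only by saturable cross-phase modulation. Their single-hump family has been reported to be stable throughout its existence domain. We prove that this is not so. Near every point of the saturation boundary, with finitely many exceptions, all single-hump solitons are linearly unstable, and the number of growing modes diverges as the boundary is approached. We also prove that the family fills exactly the predicted triangle, that it contains all nodeless solitons, and that its equal-amplitude members are spectrally stable.

---

Two optical beams can trap each other even when neither acts on itself. Cohen *et al.* [1] showed that Bragg scattering from a jointly induced grating produces such *holographic solitons*, and found those with equal amplitudes. The underlying waveguiding mechanism was later demonstrated experimentally [2].

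Salgueiro, Sukhorukov, and Kivshar [3] considered unequal beams. They showed that single-hump solitons can exist only in a triangle of propagation constants, and found them numerically there. From the generalized Vakhitov–Kolokolov criterion [4] they concluded that these solitons are stable. We know of no later work that proves or revises this conclusion. The criterion, however, presupposes a Hamiltonian structure, and saturation makes the coupling of unequal beams nonreciprocal.

It is known that a long structure can be destabilized by waves reflected between its two ends [5,6]. It is also known that a non-Hermitian perturbation can turn a bound state in the continuum into a growing mode [7]. A strongly saturated soliton is wide and has sharp edges, so both ideas are relevant to it.

In this Letter we prove that *strongly saturated solitons of unequal beams are generically unstable*, because their edges amplify internal waves on reflection. We first establish existence and uniqueness. Our comparison argument for this is of the kind used for variational systems in Refs. [8,9], but it needs no first integral.

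The model of Refs. [1,3] is

$$
iu_z+u_{xx}+\frac{|v|^2u}{1+|u|^2+|v|^2}=0,\qquad iv_z+v_{xx}+\frac{|u|^2v}{1+|u|^2+|v|^2}=0. \tag{1}
$$

Solitons $u=U(x)e^{i\alpha_1z}$, $v=V(x)e^{i\alpha_2z}$ satisfy

$$
U''=W_1U,\qquad V''=W_2V,\qquad W_j=\alpha_j-f_j, \tag{2}
$$

where $f_1=V^2Z$, $f_2=U^2Z$, and $Z=(1+U^2+V^2)^{-1}$. We write $\varepsilon=1-\alpha_1-\alpha_2$, $d=\alpha_1-\alpha_2$, $\beta_j=\alpha_j+\varepsilon/2$, $P=U'/U$, and $Q=V'/V$. Then

$$
P'=W_1-P^2,\qquad Q'=W_2-Q^2,\qquad W_1+W_2=Z-\varepsilon. \tag{3}
$$

**(I)** *A positive localized solution of Eqs. (2) exists if and only if $\alpha_1,\alpha_2,\varepsilon>0$. It is unique up to translation, and both components are even and single-humped about a common center.*

To prove this, note that $0<\alpha_j<1$ is necessary, since otherwise one component is everywhere convex or everywhere concave. Every positive solution that vanishes at $-\infty$ is then a translate of a member of the family

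$$
U\simeq e^{t+\sqrt{\alpha_1}\,x},\qquad V\simeq e^{-t+\sqrt{\alpha_2}\,x}\qquad(x\to-\infty). \tag{4}
$$

The Volterra equations at $-\infty$ show that this family is analytic in $t$ and $\alpha=(\alpha_1,\alpha_2)$.

For two positive solutions,

$$
(U'\bar U-U\bar U')'=U\bar U(\bar f_1-f_1),\qquad (V'\bar V-V\bar V')'=V\bar V(\bar f_2-f_2).
$$

If $U>\bar U$ and $V<\bar V$, the first right-hand side is positive and the second is negative. This gives a *comparison rule*. Suppose these inequalities hold just to the right of a starting point, where the two Wronskians are $\ge0$ and $\le0$, respectively. Then, while the solutions stay positive, $U/\bar U$ and its Wronskian increase strictly, and $V/\bar V$ and its Wronskian decrease strictly. The rule applies from $-\infty$ whenever $t>\bar t$.

Call $t$ of type $U$ if $U'$ first vanishes while $V'$ is still positive, and define type $V$ symmetrically. At such a zero $U''<0$. Otherwise $U''=0$ and $U'''=-f_1'U<0$, which would make $U'$ negative just before the zero. Both types are therefore open in $(t,\alpha)$.

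As $t\to-\infty$, after a translation, $V\to e^{\sqrt{\alpha_2}x}$ and the normalized $U$ tends to a solution of $\phi''=[\alpha_1-V^2/(1+V^2)]\phi$. This solution oscillates, so large negative $t$ is of type $U$. Likewise, large positive $t$ is of type $V$. Some $t_*$ is thus of neither type, and there are two cases.

In the first case, $U'$ and $V'$ first vanish together, at a point $x=L$. There $W_1,W_2\le0$, so $\varepsilon>0$. Reflection about $L$ gives a single-hump soliton.

In the second case, $U$ and $V$ increase forever. If they were bounded, they would tend to a constant solution, and $Z$ would decrease to $\varepsilon$. Then $(UV)''=(Z-\varepsilon)UV+2U'V'>0$, which contradicts boundedness. Hence $Z\to0$, and Eqs. (3) with $P+Q>0$ force $\varepsilon\le0$.

Finally, compare a positive soliton having $t\ne t_*$ with the solution $t_*$. In the first case, a strictly monotone Wronskian would vanish at both infinities. In the second, one component of the soliton would exceed an increasing positive function. Both are impossible, which proves (I).

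We now perturb the soliton:

$$
\begin{aligned}
u&=\big[U+\sqrt{\beta_2}\,(\psi_1e^{-i\omega z}+\chi_1^*e^{i\omega^*z})\big]e^{i\alpha_1z},\\
v&=\big[V+\sqrt{\beta_1}\,(\psi_2e^{-i\omega z}+\chi_2^*e^{i\omega^*z})\big]e^{i\alpha_2z}.
\end{aligned}
$$

With $W=\mathrm{diag}(W_1,W_2)$, linearization gives

$$
\psi''=(W-\omega)\psi+K(\psi+\chi),\qquad \chi''=(W+\omega)\chi+K(\psi+\chi), \tag{5}
$$

$$
K=UVZ^2\begin{pmatrix}UV&-\sqrt{\beta_1/\beta_2}\,(1+U^2)\\-\sqrt{\beta_2/\beta_1}\,(1+V^2)&UV\end{pmatrix}.
$$

An eigenvalue is a value of $\omega$ with a nonzero square-integrable solution, and $\mathrm{Im}\,\omega$ is its growth rate. Unless $U=V$, the ratio $K_{12}/K_{21}$ depends on $x$. No constant rescaling then makes $K$ symmetric, so the criterion of Ref. [4] does not apply. Our main result is the following.

**(II)** *Every point $\alpha^0$ of the open segment $\alpha_1+\alpha_2=1$, $\alpha_j>0$, apart from finitely many, has a neighborhood in which all single-hump solitons are linearly unstable. More precisely, there is $c>0$ such that each soliton in this neighborhood has at least $c\,\varepsilon^{-1/2}$ distinct eigenvalues with*

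$$
\mathrm{Im}\,\omega\ge c\sqrt\varepsilon,\qquad \min_j\alpha_j<\mathrm{Re}\,\omega<\max_j\alpha_j .
$$

The midpoint of the segment is a true exception:

**(III)** *For $\alpha_1=\alpha_2<1/2$ all eigenvalues are real.*

Indeed, $U=V$ by (I), and Eqs. (5) split into two sectors. In the antisymmetric one, $p=\psi+\chi$ and $q=\psi-\chi$ obey $\omega p=L_0q$ and $\omega q=(L_0+2U^2Z)p$, with $L_0=-\partial_x^2+W_1\ge0$. Pairing these equations with $q$ and $p$ gives $\omega^2\ge0$.

The symmetric sector is the linearization of a scalar equation with nonlinearity $I/(1+2I)$, where $I=|u|^2$. It has no growing mode if the power has positive derivative in $\alpha_1$ [10]. The first integral is $U'^2=U^2[\alpha_1-G(U^2)]$, where $G(I)=\int_0^1Ir(1+2Ir)^{-1}dr$ is increasing and concave. The power is therefore $\sqrt{\alpha_1}\int_0^1(G^{-1})'(\alpha_1r)(1-r)^{-1/2}dr$. Its derivative is positive because $G^{-1}$ is convex.

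The rest of the Letter proves (II), and by symmetry we take $d\ge0$. We first show that the edge of a wide soliton tends to a front. We then derive instability from one condition on this front, verify the condition for small $\alpha_2$, and extend it along the boundary by analyticity.

*We begin with the front.* For $\varepsilon=0$, the increasing solution obeys $(P+Q)'\le Z-(P+Q)^2/2$, so $P,Q\to0$. Since the $W_j'$ are bounded, Eqs. (3) give $W_j\to0$. Hence

$$
\sigma:=\ln(U/V)\to\sigma_*:=\tfrac12\ln(\alpha_2/\alpha_1).
$$

By the comparison rule, no other $t$ gives a globally positive solution with this limit. We call this solution the *front* and set $L=\infty$ for it. All smaller $t$ are of type $U$, and all larger $t$ are of type $V$. By openness, the soliton (4) converges locally to the front as $\alpha\to\alpha^0$, and its center $L$ tends to infinity.

Put $y=\beta_2V^2-\beta_1U^2$ and $w=UV\sigma'$. Direct calculation gives

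$$
W_1=(\beta_1-y)Z-\tfrac\varepsilon2,\qquad W_2=(\beta_2+y)Z-\tfrac\varepsilon2, \tag{6}
$$

$$
\frac{w'}{UV}=\sigma''+(P+Q)\sigma'=g,\qquad g:=(d-2y)Z=d+(1-Z)\tanh\sigma. \tag{7}
$$

For $d>0$ we claim that $\sigma'>0$ and $y>0$ on $(-\infty,L)$. Near $-\infty$ we have $w>0$. At a first zero of $w$ we would have $g\le0$, and hence $\sigma<0$. From there on, $g$ decreases strictly as long as $\sigma'\le0$, so $g$ and $w$ stay negative. This contradicts $w(L)=0$ for a soliton and $g\to0$ for the front. Thus $\sigma$ increases. Since $g(L)\le0$, we get $\tanh\sigma<-d$, which is $y>0$. For $d=0$, both $\sigma$ and $y$ vanish.

Integrating Eq. (7) gives $2\int_x^LyZ\le d\int_x^LZ+\sigma'(x)$. Therefore

$$
\int_x^L(|W_1|+|W_2|)\le2\int_x^LZ+\sigma'(x)+\varepsilon(L-x), \tag{8}
$$

where the last term is absent for the front. The front has $V''\ge\alpha_2V/(1+2V^2)$. So $V$ is convex, $V'\to\infty$, and $\int_x^\infty Z\le1/(VV')$.

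For a soliton, put $\nu=\sqrt{\varepsilon/2}$. By Eq. (6), $V''+\nu^2V>0$, so $V'^2+\nu^2V^2$ increases up to $L$. Fix $X$ with $V'(X)>4$ on the front, and take $\alpha$ near $\alpha^0$. From $X$ until $\nu V=2$ we have $V'\ge3$. This part has length at most $1/\nu$ and contributes at most $1/[3V(X)]$ to $\int Z$.

On the remaining part $Z\le\varepsilon/8$, so $(P+Q)'\le-7\varepsilon/8-(P+Q)^2/2$, and its length is $O(\varepsilon^{-1/2})$. Conversely, $\arctan(\nu V/V')$ rises from $o(1)$ to $\pi/2$ at a rate below $\nu$. Consequently

$$
L\asymp\varepsilon^{-1/2},\qquad \lim_{X\to\infty}\ \limsup_{\alpha\to\alpha^0}\int_X^L(|W_1|+|W_2|+\varepsilon)=0. \tag{9}
$$

*We next consider the reflection of linear waves from the front.* Write Eqs. (5) as $Y''=(A+E)Y$ for $Y=(\psi,\chi)$. The constant symmetric matrix $A$ is obtained by setting $f_j=\beta_j$, that is,

$$
W=0,\qquad K=\beta_1\beta_2\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
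$$

Then $|E|\le C(|W_1|+|W_2|+\varepsilon)$. With $\kappa=2\beta_1\beta_2$, the eigenvalues of $A$ are $-k_1^2,-k_2^2,q_1^2,q_2^2$, where

$$
k_1=q_1=\sqrt\omega,\qquad k_2^2=\sqrt{\kappa^2+\omega^2}-\kappa,\qquad q_2^2=\sqrt{\kappa^2+\omega^2}+\kappa .
$$

Let $e_1,\dots,e_4$ be the corresponding orthonormal eigenvectors, continued analytically in $\omega$. In particular $e_1=(1,1,0,0)/\sqrt2$. We put $Y_j=e_j\cdot Y$.

For the front and real $\omega>0$, $E$ is integrable at $+\infty$. By Levinson's theorem [11], the solutions bounded there form a six-dimensional space, and

$$
Y=\sum_{j=1,2}\big(c_j^+e^{ik_jx}+c_j^-e^{-ik_jx}\big)e_j+o(1).
$$

For $\tau=(\tau_1,\tau_2)\in\mathbb C^2$, let $B_\tau$ be the four-dimensional subspace on which $c_j^-=\tau_jc_j^+$.

At $-\infty$ the coefficients converge exponentially. For $\alpha_2<\omega<\alpha_1$, the solutions that vanish there form a three-dimensional space $\Lambda_0$. Adding an outgoing wave $\psi_2\simeq e^{-ikx}$, with $k=\sqrt{\omega-\alpha_2}$, gives a four-dimensional space $\Lambda$. For fronts and solitons alike, the usual integral equations give a basis of $\Lambda$ that is continuous in $\alpha$ and analytic in $\omega$ near this interval. For $\mathrm{Im}\,\omega>0$ all its members decay.

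We call a solution *totally reflected* if it lies in $\Lambda_0$ and is bounded at $+\infty$. Nonzero real ones exist, because boundedness imposes only two real conditions.

Tildes will denote the adjoint problem, in which $K$ is replaced by $K^T$. The pairing $Y'\cdot\tilde Y-Y\cdot\tilde Y'$ is independent of $x$ and nondegenerate. On solutions bounded at $+\infty$ it equals $\Omega_1+\Omega_2$, where

$$
\Omega_j=2ik_j\,(c_j^+\tilde c_j^--c_j^-\tilde c_j^+).
$$

The condition that we need is

$$
\Omega_1(Y,\tilde Y)\ne0\quad\text{for all nonzero real totally reflected }Y\text{ and }\tilde Y. \tag{N}
$$

It implies that the direct and adjoint waves are reflected with different phases.

*We now show that (N) implies instability.* Assume that (N) holds for the front $\alpha^0$ at some $\omega_0\in(\alpha_2^0,\alpha_1^0)$. Assume also that $k_1'/k_2'$ is irrational there, where $k_j'=\partial_\omega k_j>0$.

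Take solitons with $\alpha\to\alpha^0$, and put $\omega=\omega'+\zeta/L$ with real $\omega'\to\omega_0$ and $|\mathrm{Im}\,\zeta|<1$. Even modes satisfy $Y'(L)=0$. On $[X,L]$ their oscillatory components obey

$$
Y_j=u_j\big(e^{ik_jx}+e^{2ik_jL}e^{-ik_jx}\big)+\int_x^L\frac{\sin k_j(r-x)}{k_j}\,(EY)_j\,dr,\qquad j=1,2.
$$

For $Y_3$ and $Y_4$ we use the Green's function of $\partial_x^2-q_j^2$ with a Dirichlet condition at $X$ and a Neumann condition at $L$. The free terms are $u_{j+2}\cosh q_j(L-x)/\cosh q_j(L-X)$.

All kernels are uniformly bounded. By Eq. (9), a fixed large $X$ makes these equations uniform contractions in the supremum norm. The four constants $u_j$ thus give a basis of even solutions that is analytic in $\zeta$.

Pass to a subsequence along which $2k_j(\omega')L\to\varphi_j$ modulo $2\pi$. The matrix $E$ converges locally and has uniformly small tails in $L^1$. Hence this basis converges to a basis of $B_\tau$ for the front, with $\tau_j=e^{i\varphi_j+2ik_j'\zeta}$. The determinant of the Cauchy data of this basis and the basis of $\Lambda$ therefore converges, locally uniformly, to

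$$
F_\varphi(\zeta)=\Delta\big(e^{i\varphi_1+2ik_1'\zeta},\,e^{i\varphi_2+2ik_2'\zeta}\big). \tag{10}
$$

Here $\Delta(\tau)=\Delta_0(\tau_1)+\Delta_1(\tau_1)\tau_2$ with $\Delta_0,\Delta_1$ affine, because each $\tau_j$ enters only one basis vector. It vanishes exactly when $\Lambda\cap B_\tau\neq0$. For a soliton, a zero of the determinant with $\mathrm{Im}\,\zeta>0$ is an unstable eigenvalue.

We claim that $\Delta$ has exactly two zeros on the torus $|\tau_1|=|\tau_2|=1$. By (N), the totally reflected $Y$ and $\tilde Y$ are unique up to factors. Their pairing vanishes at $-\infty$, so $\Omega_2=-\Omega_1\ne0$, and all their amplitudes $c_j^\pm,\tilde c_j^\pm$ are nonzero. They define points of the torus,

$$
\tau_j^0=c_j^-/c_j^+,\qquad \tilde\tau_j^0=\tilde c_j^-/\tilde c_j^+,\qquad\text{with }\tau_1^0\ne\tilde\tau_1^0 .
$$

The annihilators of $\Lambda$ and $B_\tau$ under the pairing are $\tilde\Lambda$ and $\tilde B_\tau$. Hence $\Lambda\cap B_\tau\ne0$ if and only if $\tilde\Lambda\cap\tilde B_\tau\neq0$, and both points are zeros of $\Delta$.

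Conversely, at any zero on the torus choose nonzero solutions in these two intersections, with outgoing amplitudes $b$ and $\tilde b$. The space $\tilde B_\tau$ is invariant under complex conjugation. So the pairing of the first solution with the conjugate of the second vanishes. At $-\infty$ this pairing equals $-2ik\,b\tilde b^*$. One of the two solutions is therefore totally reflected, and $\tau$ is $\tau^0$ or $\tilde\tau^0$, as claimed.

It follows that the first-degree trigonometric polynomial $|\Delta_0|^2-|\Delta_1|^2$ has exactly two distinct zeros on the unit circle. Hence it changes sign. For small $\gamma\in(0,1/2)$, the function $|\Delta_0|-e^{-2k_2'\gamma}|\Delta_1|$ then changes sign on the circle $|\tau_1|=e^{-2k_1'\gamma}$. Thus $\Delta$ has a zero with $|\tau_j|=e^{-2k_j'\gamma}$. In other words, $F_{\varphi^0}(i\gamma)=0$ for some $\varphi^0$.

A real shift of $\zeta$ moves $\varphi$ along an irrational flow on the torus, so no $F_\varphi$ vanishes identically. By Hurwitz's theorem, $F_\varphi$ has a zero within $\gamma/2$ of $i\gamma$ for all $\varphi$ near $\varphi^0$. Every orbit of the flow enters this neighborhood within a fixed time $T$. Hence every $F_\varphi$ has a zero in the rectangle

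$$
-1<\mathrm{Re}\,\zeta<T+1,\qquad\gamma/2<\mathrm{Im}\,\zeta<1 .
$$

For all $(\alpha,\omega')$ close enough to $(\alpha^0,\omega_0)$, the soliton then has an eigenvalue $\omega'+\zeta/L$ with $\zeta$ in this rectangle. Otherwise a sequence of counterexamples would contradict Eq. (10) and Hurwitz's theorem. Taking values of $\omega'$ spaced by $(T+2)/L$, and using $L\asymp\varepsilon^{-1/2}$, we obtain the conclusion of (II) at $\alpha^0$.

*We now verify (N) for $\omega=1/2$ and small $\alpha_2=h^2$.* Below, $c_0$ and $C_0$ are absolute positive constants, while $C$ may depend on a parameter $\delta$. We put $\rho=hV$.

Since $y>0$ and $W_2>0$, we have $U<2\rho$, $U<V$, and $f_2<h^2$. Eqs. (3) give $P<1$ and $Q\le h$. Moreover,

$$
W_1+h^2=1-f_1=(1+U^2)Z\ge h^2/(h^2+2\rho^2).
$$

Where $\rho\le1/30$, this gives $W_1\ge256h^2$ and hence $P\ge16h\ge16Q$. So $U/\rho^{16}$ increases there, and $U\le C_0\rho^{16}$. Since $f_2\le h^2U^2/\rho^2$, there is an absolute $\delta_1\le1/30$ such that $Q\ge h/2$ for $\rho\le\delta_1$.

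Fix $\delta\le\delta_1$, define $x_0$ by $\rho(x_0)=\delta$, and put $\xi=h(x-x_0)$. Introduce the weight $m=[U(x_0)/U(x)]^{3/4}$ for $x\le x_0$, and $m=1$ for $x\geq x_0$. On the left, $|K|+f_2\le C_0h^2U/\rho^3$ and $Um\le C_0\rho^4$. Therefore

$$
(|K|+f_2)\,m\le C_0h^2\rho\quad(x\le x_0),\qquad \int_{-\infty}^{x_0}(|K|+f_2)\,m\le C_0h\delta. \tag{11}
$$

On the right, convexity gives $V'\ge\delta/2$ and $\rho\ge\delta(1+\xi/2)$. For $\xi\ge-1$ we have $1-f_1\le Z+f_2\le Ch^2$, so Eqs. (3) give $P\le Ch$ for $\xi\ge0$. Hence

$$
|W|+|K|\le Ch^2,\qquad|K'|\le Ch^3,\qquad|E|\le C_0(|W_1|+|W_2|)\qquad(\xi\ge0). \tag{12}
$$

For the last bound, write $K$ in terms of the $f_j$ and use $|\sqrt{f_2}-h|\le|W_2|/h$.

Since $U$ has no zeros, Sturm's theorem shows that $W_1\ge-h^2/2$ somewhere in every interval of length $5/h$. At such a point $1+U^2\ge\rho^2/2$. There is thus a point $x_*$, at $\xi\le C$, where $U\ge1$ and $2\le\rho\le2e^5$.

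This has two consequences. First, $\int_{x_*}^\infty\sigma'=\sigma_*-\sigma(x_*)\le C_0$. So for large $\xi$, we have $\sigma'\le Ch/\xi$ somewhere between $\xi/2$ and $\xi$. Eqs. (8) and (12) then yield

$$
\int_x^\infty|E|\le Ch/(1+\xi)\qquad(\xi\ge0). \tag{13}
$$

Second, integration over $[x_*,x_*+1/h]$ gives $\int UVZ^2\ge c_0h^2$.

The nonreciprocal part of the coupling is $K_{21}-K_{12}=UVZ^2(d-y)/\sqrt{\alpha_1\alpha_2}$. By Eq. (7) and an integration by parts,

$$
\int_{-\infty}^\infty(K_{21}-K_{12})=\frac{1}{2h\sqrt{\alpha_1}}\Big(d\int UVZ^2-\int Z'w\Big)\ge c_0h, \tag{14}
$$

because $Z'<0<w$.

Let $Y$ be real, nonzero, and totally reflected. Put

$$
N=\sup\frac{|\psi|+|\psi'|}{m},\qquad n=\big(\omega\psi_1^2+\psi_1'^2\big)^{1/2}\Big|_{x_0}.
$$

The following four estimates hold equally for the adjoint problem.

(a) The maximum principle for the $\chi$ equation, with $|K|m\le Ch^2$, gives $|\chi|+|\chi'|\le Ch^2N$ everywhere.

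(b) Variation of constants from $-\infty$, with Eq. (11), gives $|\psi_2|+|\psi_2'|\le C_0h\delta N$ for $x\le x_0$.

(c) The equation for $\psi_1$ is $\psi_1''+(\omega+h^2)\psi_1=(1-f_1)\psi_1+[K(\psi+\chi)]_1$. For $x<r\le x_0$,

$$
\int_x^r(1-f_1)=\int_x^r(P'+P^2+h^2)\le1+(1+h)\ln\frac{U(r)}{U(x)} .
$$

Since $(1+h)/(2\sqrt\omega)<3/4$, Gronwall's inequality for $[(\omega+h^2)\psi_1^2+\psi_1'^2]^{1/2}$ gives $|\psi_1|+|\psi_1'|\le C_0m\,(n+h\delta N)$ for $x\le x_0$.

(d) For $x\ge x_0$ and $j=1,2$, Eq. (13) shows that $(k_j^2Y_j^2+Y_j'^2)^{1/2}$ changes by at most $ChN$. As $e_2=(1,-1,0,0)/\sqrt2+O(h^2)$, we get $|\psi|+|\psi'|\le C_0n+ChN$ there.

Together these give $N\le C_0n$ for small $h$, and we normalize $n=\tilde n=1$. On a fixed range $0\le\xi\le\Xi$, Eq. (12) gives $\psi''+\omega\psi=O(h^2)$. Hence

$$
\psi_2=O(h),\qquad\psi_1=\omega^{-1/2}\cos[\sqrt\omega\,(x-x_0)+\theta]+O(h),
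$$

and likewise for $\tilde\psi$ with a phase $\tilde\theta$. The pairing of $Y$ and $\tilde Y$ is zero. So by (a) and (b), the Wronskian of $\psi_1$ and $\tilde\psi_1$ at $x_0$ is $O(h^2)$. After changing the sign of $\tilde Y$ if necessary, $\tilde\theta=\theta+O(h^2)$.

Now $\Omega_1=J(+\infty)$, where $J=Y_1'\tilde Y_1-Y_1\tilde Y_1'$. We have $|J(x_0)|\le C_0h\delta+O(h^2)$ and

$$
J'=\tilde Y_1\,(EY)_1-Y_1\,(E^T\tilde Y)_1 .
$$

For $\xi\ge\Xi$ this is at most $C_0|E|$ in modulus. For $0\le\xi\le\Xi$ it equals

$$
\tfrac12(K_{21}-K_{12})\psi_1\tilde\psi_1+O(h|E|).
$$

The oscillating part of $\psi_1\tilde\psi_1$ contributes $O(h^2)$, by Eq. (12) and an integration by parts. Its mean part is $1/(2\omega)=1$. Eqs. (11), (13), and (14) therefore give

$$
\Omega_1\ge\big(\tfrac12c_0-C_0\delta-C/\Xi\big)h-O(h^2).
$$

Choose $\delta$ small, then $\Xi$ large, and then $h$ small. The right-hand side is positive, so (N) holds for all sufficiently small $\alpha_2$.

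*It remains to continue (N) along the boundary.* The coefficients converge only algebraically at $+\infty$, so analytic dependence on the parameters needs proof. We obtain it by extending the front to complex $x$.

Put $R=\sqrt{UV}$, $s=\sigma-\sigma_*$, and $\mu=2\sqrt{\alpha_1\alpha_2}$. For $\varepsilon=0$, Eqs. (2) become

$$
(R'^2)'=\frac{R'}R\,R^2\Big(Z-\frac{s'^2}2\Big),\qquad s''-\mu^2s=H, \tag{15}
$$

where $Z^{-1}=1+2R^2\cosh\sigma$ and

$$
H=-2\frac{R'}{R}s'+d+(1-Z)\tanh\sigma-\mu^2s=O\big(|s'R'/R|+|R|^{-2}+|s|^2\big).
$$

On the real front, $s\le0\le s'$ and $Z=O(x^{-2})$. For large $x$, Eq. (7) gives $s''\le\mu^2s/2+Z$. Comparison with $-C/x^2$ gives $s=O(x^{-2})$, and then $s''\le Z$ gives $s'=O(x^{-2})$. Next, $R''\le1/(4R)$ gives $R=O(x\ln x)$, so that $RR''\to\mu/4$. Hence

$$
R'\sim\ell(x),\qquad R\sim x\,\ell(x),\qquad \ell(x):=\sqrt{(\mu/2)\ln x}.
$$

Fix one front with $0<\alpha_2\le1/2$, and keep its function $\ell$. On the sector $\Sigma=\{X+re^{i\vartheta}:r\ge0,\ |\vartheta|\le\pi/4\}$, consider the ball of holomorphic pairs $(R',s)$ with

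$$
|R'/\ell-1|<1/10,\qquad|s|+|s'|<|x|^{-3/2}.
$$

The parameters are $\alpha_2$, $R(X)$, $R'(X)$, and $s(X)$, taken in a small complex neighborhood of their values on this front. In the ball, for large $X$,

$$
|R/(x\ell)-1|<1/5,\qquad R^2(Z-s'^2/2)=\mu/2+O(|x|^{-1/2}),\qquad H=O(|x|^{-2}).
$$

Define a new $R'$ by integrating the first of Eqs. (15). This gives

$$
R_{\rm new}'^2=R'(X)^2+\frac\mu2\ln\frac{R}{R(X)}+O(X^{-1/2})=\ell^2\,[1+o(1)],
$$

uniformly as $X\to\infty$. Define a new $s$ by

$$
s_{\rm new}=s_0e^{-\mu(x-X)}-\frac1{2\mu}\Big[\int_X^xe^{-\mu(x-r)}H\,dr+\int_x^{x+\infty}e^{\mu(x-r)}H\,dr\Big],
$$

with straight paths and with $s_0$ chosen to match $s(X)$. Then $|s_{\rm new}|+|s_{\rm new}'|=O(|x|^{-2})$.

For large $X$, this holomorphic map sends the ball into the concentric ball of one quarter the radius. By Cauchy's estimate it is a contraction there. Its fixed point solves Eqs. (15), is holomorphic in the parameters, and is real on the real axis when they are real.

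At the data of the front, the fixed point *is* the front. Indeed, the two solutions have the same $U$, $V$, and $P+Q$ at $X$. If their values of $s'(X)$ differed, the comparison rule would prevent both from having the limit $\sigma_*$.

Now insert the data of the family (4) at $X$. The condition that it join the sector solution is one analytic equation in $(t,\alpha_2)$, namely equality of the two values of $s'(X)$. The $t$-derivative of this equation is nonzero. Otherwise the $t$-derivatives of the two solutions would coincide, and Cauchy's estimate would give $\partial_t\sigma\to0$ as $x\to\infty$. But the comparison rule gives $\partial_t\sigma\ge2$.

By the implicit function theorem and the uniqueness of the front, the front is analytic in $\alpha_2$. Moreover, $E=O(|x|^{-3/2})$ is holomorphic in $\Sigma$, uniformly in the parameters.

We can now use the standard method of complex integration paths [12]. Write Eqs. (5) as a first-order system and diagonalize its limit. The exponents $\lambda_l\in\{\pm ik_j,\pm q_j\}$ are distinct, and the remainder is $\hat E=O(|x|^{-3/2})$. Seek a solution $e^{\lambda_jx}\eta(x)$ with

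$$
\eta_l(x)=\delta_{lj}+\int^xe^{(\lambda_l-\lambda_j)(x-r)}(\hat E\eta)_l\,dr .
$$

If $\mathrm{Re}(\lambda_l-\lambda_j)<0$, integrate from the vertex of a subsector narrow enough that the kernel decays. For the other $l\ne j$, integrate from infinity along a ray of the subsector on which the kernel decays. For $l=j$, integrate from infinity horizontally. These choices persist for nearby complex parameters, and a distant vertex gives a contraction. We obtain eight asymptotically exponential solutions that are analytic in $(\alpha_2,\omega)$.

At $-\infty$, extend $\Lambda_0$ to all $0<\omega<\alpha_1$ as the space of solutions that are bounded there and have $\psi_2=O(e^{3\sqrt{\alpha_2}x/2})$. To construct it, use decaying Green's functions and free decaying terms for $\psi_1,\chi_1,\chi_2$. For $\psi_2$, use the Volterra kernel $k^{-1}\sin k(x-r)$ with no free term. This kernel is entire in $k^2$, and the integrals converge because $f_j,K=O(e^{2\sqrt{\alpha_2}x})$. So $\Lambda_0$ is three-dimensional and analytic in $(\alpha_2,\omega)$.

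The coefficients of the two growing solutions at $+\infty$ form an analytic $2\times3$ matrix on $\Lambda_0$. Its signed minors define a totally reflected $Y$, which is nonzero exactly when such solutions are unique up to a factor. Define $\tilde Y$ in the same way. Then $\Omega_1(Y,\tilde Y)$ is locally analytic on the connected set

$$
0<\alpha_2\le1/2,\qquad0<\omega<1-\alpha_2,
$$

and its zero set does not depend on the choice of bases. For $\omega>\alpha_2$ it is nonzero exactly when (N) holds.

Call $\alpha_2$ exceptional if $\Omega_1$ vanishes for all $\omega$. We have shown that small $\alpha_2$ are not exceptional. Infinitely many exceptional values would therefore accumulate in $(0,1/2]$. Then $\Omega_1$ would vanish on an open set, hence everywhere, which is false. So the exceptional values are finite in number.

For every other $\alpha_2<1/2$, condition (N) holds for all $\omega\in(\alpha_2,\alpha_1)$ outside a discrete set. The ratio $k_2'/k_1'$ is analytic and nonconstant, since it tends to $0$ as $\omega\to0$ and to $1$ as $\omega\to\infty$. We can thus choose $\omega_0$ at which (N) holds and this ratio is irrational. This completes the proof of (II).

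In conclusion, we have determined all nodeless solitons supported by mutual focusing, and have shown that the stability asserted in Ref. [3] fails in an open region adjoining all but finitely many points of the saturation boundary. The cause is the nonreciprocal coupling at the soliton edges, measured by Eq. (14), which a criterion based on the powers does not detect. The result concerns linear instability. We have not determined how far the unstable region extends into the triangle, or whether the midpoint is the only exceptional boundary point.
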